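\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\toP}{\xrightarrow{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of the Asymptotic Normality of the MLE in the Affine Preferential Attachment Model with Random Initial Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and van der Vaart proved that the maximum likelihood estimator (MLE) of the affine parameter of a preferential attachment network with random initial degrees is asymptotically normal. We give a short, self-contained proof, based on an exact identity for the score and a one-step second moment bound. No limit theorem for random graphs is assumed, and the initial degrees need only a finite mean instead of a finite variance.
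\end{abstract}

\section{Introduction and Notations}

In a \emph{preferential attachment} (PA) network \cite{BA} vertices arrive one at a time and tend to connect to vertices that already have many edges. In the affine model a vertex of degree $k$ attracts a new edge with probability proportional to $k+\delta$. The parameter $\delta>-1$ governs how strongly high degrees are favoured, and is the natural target of statistical inference. In the model with \emph{random initial degrees} \cite{DEHH} the number of edges brought by each new vertex is itself random.

For initial degrees with two finite moments, Gao and van der Vaart \cite[Theorem~2]{GV} showed that the MLE of $\delta$ is asymptotically normal at rate $\sqrt n$, with an explicit variance. Their proof takes the convergence of the empirical degree distribution from \cite{DEHH}, where it is derived from a concentration inequality and an analysis of the expected degree counts. They then prove that the score converges uniformly to a limit. They show that this limit has a single zero, by differentiating the limiting degree distribution in $\delta$ and following the signs of the derivatives. Finally they find the limits of the conditional variances of the score and of the second derivative of the log-likelihood.

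Related results were later obtained for directed networks \cite{WWDR}, for parametric PA trees by means of branching processes \cite{GV2}, and for networks with fixed initial degree and a changepoint \cite{CWZ,BBCH}. These papers also build on limit theorems for the degree counts. For random initial degrees much finer information, in the form of local limits, is now available \cite{GHHR}.

In the present paper we prove the theorem of \cite{GV} directly from the definition of the model, using two observations. First, the score multiplied by $(2\mu+\delta)^2$, where $\mu$ is the mean initial degree, has an explicit difference quotient. Up to its sign and a vanishing deterministic term, this quotient is a weighted sum of squares with weights bounded away from zero. Consistency and the linearization of the MLE therefore both follow from the convergence of \emph{one} average at the true parameter. The limiting score, the uniqueness of its zero, the uniform convergence to it and the second derivative all drop out of the argument. Second, this average involves only the number of times that a vertex of degree $k$ has been chosen. That number has a restoring drift, so that its law of large numbers follows by expanding a square. This replaces the appeal to \cite{DEHH}. Since we count time in edges rather than vertices, the second moment of the initial degrees never appears.

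Several ingredients have precedents. The factor $(2\mu+\delta)^2$ is suggested by the familiar description of affine attachment as a mixture of uniform and degree-proportional attachment (see e.g.\ \cite[Section~2]{WWDR}), since a log-likelihood is concave in a mixture weight. A related factorization of the \emph{limiting} score is used in the appendix of \cite{WWDR}. The counting identity \eqref{eq:count} below is a form of \cite[Lemma~1]{GV}, which goes back to \cite{GVCH}. Induction on the degree and stochastic approximation are established tools for PA graphs \cite{Mori,DO}, and the second moment argument is in the spirit of \cite{RM}. As in \cite{GV} we apply a martingale central limit theorem to the score. We need only the bounded case of McLeish's theorem \cite{McL}, and include his short argument.

Section~\ref{sec:mle} sets up the model and the likelihood. Section~\ref{sec:cons} contains the two observations and the consistency of the MLE, and Section~\ref{sec:an} the main theorem. We write $\toP$ for convergence in probability and $\rightsquigarrow$ for convergence in distribution.

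\section{Construction of the MLE}
\label{sec:mle}

The model is that of \cite{GV}. Let $m_1,m_2,\ldots$ be i.i.d.\ positive integer-valued variables with $r_k=\bbP(m_1=k)$ and $\mu=\bbE m_1<\infty$. Given this sequence, the network starts with two vertices $v_0,v_1$ joined by $m_1$ edges. At time $t\ge2$ the vertex $v_t$ sends $m_t$ edges, one after the other, to the \emph{candidates} $v_0,\ldots,v_{t-1}$. Each edge selects a candidate with probability proportional to its degree plus $\delta$, and the degrees are updated after every edge.

Number these edges $j=1,2,\ldots$ in order of appearance, leaving out the $m_1$ initial ones. By the end of time $n$ there are $L_n=m_2+\cdots+m_n$ of them, where $L_1=0$. By the strong law of large numbers, almost surely,
\begin{equation}
\frac{L_n}{n}\to\mu,\qquad \frac1n\sum_{t=1}^n 1_{\{m_t=k\}}\to r_k\quad\text{for every }k.
\label{eq:lln}
\end{equation}
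\emph{From now on we condition on a sequence $(m_t)$ that satisfies \eqref{eq:lln}, and treat it as deterministic.} The conditioning is removed at the end of the proof of Theorem~\ref{thm:main}.

Edge $j$ is placed at the time $t_j$ determined by $L_{t_j-1}<j\le L_{t_j}$, and has $t_j$ candidates. Just before it is placed, their average degree is
\[
c_j=\frac{2m_1+L_{t_j-1}+j-1}{t_j}\ge1 .
\]
Let $B_k(j)$ be the number of these candidates with initial degree $k$, where $v_0$ has initial degree $m_1$. All these quantities are deterministic, and \eqref{eq:lln} gives, as $j\to\infty$,
\begin{equation}
\frac{j}{t_j}\to\mu,\qquad c_j\to2\mu,\qquad \frac{B_k(j)}{t_j}\to r_k .
\label{eq:det}
\end{equation}

Let $D_j\ge 1$ be the degree of the vertex selected by edge $j$, just before the selection, and let $\calF_j$ be the $\sigma$-field generated by the first $j$ selections. Put $H_k(j)=\sum_{i\le j}1_{\{D_i=k\}}$, so that $H_0\equiv0$. A candidate obtains degree $k$ either initially or by being selected at degree $k-1$, and loses it by being selected at degree $k$. Hence
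\begin{equation}
\bbP(D_j=k\mid\calF_{j-1})=\frac{k+\delta}{t_j(c_j+\delta)}\bigl(B_k(j)+H_{k-1}(j-1)-H_k(j-1)\bigr).
\label{eq:count}
\end{equation}

The $j$th selection contributes the factor $(D_j+\delta)/\bigl(t_j(c_j+\delta)\bigr)$ to the likelihood. Up to a term that is free of $\delta$, the log-likelihood of the evolution until time $n$ is therefore $n\iota_n(\delta)$, where
\begin{equation}
\iota_n(\delta)=\frac1n\sum_{j=1}^{L_n}\log\frac{D_j+\delta}{c_j+\delta},\qquad
\iota_n'(\delta)=\frac1n\sum_{j=1}^{L_n}\Bigl(\frac1{D_j+\delta}-\frac1{c_j+\delta}\Bigr).
\label{eq:score}
\end{equation}
As in \cite{GV}, the parameter set is $[-a,b]$ with $-1<-a<b<\infty$, and the MLE $\hat\delta_n$ is any measurable maximizer of $\iota_n$ over this set. Below, probabilities are computed under a true value $\delta_0\in(-a,b)$.

\section{Consistency}
\label{sec:cons}

Define numbers $q_k$ by $q_0=0$ and
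\begin{equation}
q_k=\frac{k+\delta_0}{2\mu+\delta_0}\,(r_k+\mu q_{k-1}-\mu q_k),\qquad k\ge1 .
\label{eq:q}
\end{equation}
These are the numbers $q_k^{(0)}$ of \cite{GV}. Indeed, for $p_k=(2\mu+\delta_0)q_k/(k+\delta_0)$, $p_0=0$ and $\theta=2+\delta_0/\mu$, equation \eqref{eq:q} reads
\[
p_k=r_k+\frac{k-1+\delta_0}{\theta}\,p_{k-1}-\frac{k+\delta_0}{\theta}\,p_k,
\]
which is the recursion that defines the limiting degree distribution there. Solving \eqref{eq:q} shows that $q_k$ is a positive multiple of $r_k+\mu q_{k-1}$. Thus $q_k\ge0$ for all $k$, and $q_k>0$ for all large $k$.

\begin{lemma}
\label{lem:freq}
For every $k\ge0$ we have $H_k(j)/j\to q_k$ in mean square as $j\to\infty$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $e_j=H_k(j)-jq_k$ and $\lambda_j=(k+\delta_0)/\bigl(t_j(c_j+\delta_0)\bigr)>0$. By \eqref{eq:count},
\[
\bbE[e_j-e_{j-1}\mid\calF_{j-1}]=\rho_j-\lambda_je_{j-1},\qquad
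\rho_j:=\lambda_j\bigl(B_k(j)+H_{k-1}(j-1)-(j-1)q_k\bigr)-q_k .
\]
By \eqref{eq:det} and the induction hypothesis, $\rho_j$ converges in mean square to the difference of the two sides of \eqref{eq:q}, which is zero. With $C=1+q_k$ we have $|e_j-e_{j-1}|\le C$ and $|e_{j-1}|\le Cj$. Expanding the square gives
\[
\bbE e_j^2-\bbE e_{j-1}^2\le 2\,\bbE\bigl[e_{j-1}(\rho_j-\lambda_je_{j-1})\bigr]+C^2\le 2Cj\,\bbE|\rho_j|+C^2=o(j).
\]
Summing over $j$ we obtain $\bbE e_j^2=o(j^2)$.
\end{proof}

Next consider the score at the true parameter. We have $\iota_n'(\delta_0)=n^{-1}\sum_{j\le L_n}Y_j$, for
\[
Y_j=g(D_j)-g(c_j),\qquad g(x)=\frac1{x+\delta_0}-\frac1{2\mu+\delta_0}.
\]
The function $g$ is bounded on $[1,\infty)$, and $g(c_j)\to0$ by \eqref{eq:det}. Each of the $t_j$ candidates contributes $1/\bigl(t_j(c_j+\delta_0)\bigr)$ to the conditional mean of $1/(D_j+\delta_0)$, whence $\bbE[Y_j\mid\calF_{j-1}]=0$. The $Y_j$ are thus bounded martingale differences, and
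\begin{equation}
\bbE\bigl[\iota_n'(\delta_0)^2\bigr]=O(1/n).
\label{eq:small}
\end{equation}

\begin{lemma}
\label{lem:info}
As $n\to\infty$,
\begin{equation}
V_n:=\frac1n\sum_{j=1}^{L_n}g(D_j)^2\ \toP\ \nu_0:=\sum_{k=1}^\infty\frac{\mu q_k}{(k+\delta_0)^2}-\frac{\mu}{(2\mu+\delta_0)^2}.
\label{eq:nu}
\end{equation}
Moreover, $\nu_0>0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:freq} gives $q_k\le1$ and $H_k(L_n)/n\toP\mu q_k$ for every $k$. It follows that
\begin{equation}
\frac1n\sum_{j=1}^{L_n}\frac1{(D_j+\delta_0)^2}=\sum_{k=1}^\infty\frac{H_k(L_n)/n}{(k+\delta_0)^2}\ \toP\ \sum_{k=1}^\infty\frac{\mu q_k}{(k+\delta_0)^2},
\label{eq:series}
\end{equation}
because the numerators are bounded by the constant $\sup_nL_n/n$ and $\sum_k(k+\delta_0)^{-2}<\infty$. Also $n^{-1}\sum_{j\le L_n}g(D_j)=\iota_n'(\delta_0)+n^{-1}\sum_{j\le L_n}g(c_j)\toP0$, by \eqref{eq:small}. Now \eqref{eq:nu} follows from
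\[
g(x)^2=\frac1{(x+\delta_0)^2}-\frac1{(2\mu+\delta_0)^2}-\frac{2g(x)}{2\mu+\delta_0}.
\]
Finally, $V_n\ge g(k)^2H_k(L_n)/n$ gives $\nu_0\ge g(k)^2\mu q_k$, which is positive for large $k$.
\end{proof}

The next lemma shows that $\iota_n'(\delta_0)$ and $V_n$ control the score on the whole parameter set.

\begin{lemma}
\label{lem:identity}
For every $\delta\in[-a,b]$,
\begin{equation}
\Bigl(\frac{2\mu+\delta}{2\mu+\delta_0}\Bigr)^2\iota_n'(\delta)=\iota_n'(\delta_0)-(\delta-\delta_0)J_n(\delta),\qquad
J_n(\delta)=\kappa_n(\delta)V_n-\varepsilon_n(\delta),
\label{eq:identity}
\end{equation}
where $\kappa_n(\delta)$ lies between $1$ and $(1+\delta_0)/(1+\delta)$, and the deterministic functions $\varepsilon_n$ tend to zero uniformly on $[-a,b]$.
\end{lemma}

\begin{proof}
For $x\ge1$ we have
\[
(2\mu+\delta)^2\Bigl(\frac1{x+\delta}-\frac1{2\mu+\delta}\Bigr)=(2\mu-x)+\frac{(2\mu-x)^2}{x+\delta}.
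\]
Subtract the same equation at $\delta_0$ and divide by $(2\mu+\delta_0)^2$ to find
\[
\Bigl(\frac{2\mu+\delta}{2\mu+\delta_0}\Bigr)^2\Bigl(\frac1{x+\delta}-\frac1{2\mu+\delta}\Bigr)
=g(x)-(\delta-\delta_0)\,g(x)^2\,\frac{x+\delta_0}{x+\delta}.
\]
Take the difference of the values at $x=D_j$ and $x=c_j$, sum over $j\le L_n$ and divide by $n$. This gives the first equation in \eqref{eq:identity}, with
\[
J_n(\delta)=\frac1n\sum_{j=1}^{L_n}g(D_j)^2\,\frac{D_j+\delta_0}{D_j+\delta}-\frac1n\sum_{j=1}^{L_n}g(c_j)^2\,\frac{c_j+\delta_0}{c_j+\delta}.
\]
For $x\ge1$ the weight $(x+\delta_0)/(x+\delta)$ lies between $1$ and $(1+\delta_0)/(1+\delta)$. Hence the first term has the form $\kappa_n(\delta)V_n$. The second term tends to zero uniformly, as $g(c_j)\to0$ and the weights are at most $(1+\delta_0)/(1-a)$.
\end{proof}

\begin{theorem}
\label{thm:cons}
We have $\hat\delta_n\toP\delta_0$ and, with probability tending to one,
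\begin{equation}
\hat\delta_n-\delta_0=\frac{\iota_n'(\delta_0)}{J_n(\hat\delta_n)}.
\label{eq:linear}
\end{equation}
\end{theorem}

\begin{proof}
Let $\eta=\tfrac12\nu_0(1+\delta_0)/(1+b)>0$. Since $\kappa_n\ge(1+\delta_0)/(1+b)$ on $[-a,b]$, Lemmas~\ref{lem:info} and~\ref{lem:identity} and \eqref{eq:small} show that, with probability tending to one,
\[
\inf_{\delta\in[-a,b]}J_n(\delta)\ge\eta\qquad\text{and}\qquad|\iota_n'(\delta_0)|<\eta\min(\delta_0+a,\,b-\delta_0).
\]
On this event \eqref{eq:identity} gives $\iota_n'(-a)>0>\iota_n'(b)$, so every maximizer of $\iota_n$ is an interior point and a zero of $\iota_n'$. Then \eqref{eq:identity} at $\delta=\hat\delta_n$ is \eqref{eq:linear}, and $|\hat\delta_n-\delta_0|\le|\iota_n'(\delta_0)|/\eta$. This bound tends to zero in probability by \eqref{eq:small}.
\end{proof}

\section{Asymptotic Normality}
\label{sec:an}

We use the martingale central limit theorem of McLeish \cite{McL}, which involves the squared increments themselves rather than their conditional means. Here is the bounded case, with his proof.

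\begin{proposition}
\label{prop:clt}
Let $Y_1,Y_2,\ldots$ be martingale differences with $|Y_j|\le C$ for a constant $C$, and let $L_n=O(n)$ be deterministic integers. If $n^{-1}\sum_{j\le L_n}Y_j^2\toP\nu$ for a constant $\nu$, then $Z_n:=n^{-1/2}\sum_{j\le L_n}Y_j\rightsquigarrow N(0,\nu)$.
\end{proposition}

\begin{proof}
Fix a real number $u$. The product $T_n=\prod_{j\le L_n}(1+\mathrm{i}uY_j/\sqrt n)$ has mean one, and $|T_n|^2\le\exp(u^2C^2L_n/n)$ is bounded. Since $e^{\mathrm{i}x}=(1+\mathrm{i}x)\exp\bigl(-x^2/2+O(|x|^3)\bigr)$ as $x\to0$,
\[
e^{\mathrm{i}uZ_n}=T_n\exp\Bigl(-\frac{u^2}{2n}\sum_{j=1}^{L_n}Y_j^2+O(n^{-1/2})\Bigr).
\]
Thus $e^{\mathrm{i}uZ_n}-T_ne^{-u^2\nu/2}$ is bounded and tends to zero in probability. Taking expectations gives $\bbE e^{\mathrm{i}uZ_n}\to e^{-u^2\nu/2}$.
\end{proof}

We arrive at Theorem~2 of \cite{GV}, without the assumption of a finite second moment.

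\begin{theorem}
\label{thm:main}
Suppose that the initial degrees are i.i.d.\ with finite mean, and that $\delta_0\in(-a,b)$. Then under $\delta_0$, with $\nu_0>0$ given by \eqref{eq:nu},
\[
\sqrt n\,(\hat\delta_n-\delta_0)\rightsquigarrow N(0,\nu_0^{-1}).
\]
This holds both conditionally on almost every sequence $(m_t)$ and unconditionally.
\end{theorem}

\begin{proof}
As $g$ is bounded, $|Y_j^2-g(D_j)^2|$ is at most a constant times $|g(c_j)|$, which tends to zero. Hence $n^{-1}\sum_{j\le L_n}Y_j^2=V_n+o(1)\toP\nu_0$, and Proposition~\ref{prop:clt} gives $\sqrt n\,\iota_n'(\delta_0)\rightsquigarrow N(0,\nu_0)$.

The factor $\kappa_n(\hat\delta_n)$ lies between $1$ and $(1+\delta_0)/(1+\hat\delta_n)$, so it tends to $1$ in probability by Theorem~\ref{thm:cons}. Therefore $J_n(\hat\delta_n)\toP\nu_0$, and the conditional statement follows from \eqref{eq:linear} and Slutsky's lemma.

The limit law is the same for every sequence satisfying \eqref{eq:lln}. The unconditional statement follows by dominated convergence, applied to the conditional distribution functions.
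\end{proof}

The law of the initial degrees entered only through \eqref{eq:lln}. The same proof therefore applies to any stationary ergodic sequence $(m_t)$ with finite mean.

The usual standard error is justified as well. By \eqref{eq:det} and \eqref{eq:series} we have $-\iota_n''(\delta_0)\toP\nu_0$, while $|\iota_n'''|\le2(1-a)^{-3}L_n/n$ on $[-a,b]$. Hence the observed information $-\iota_n''(\hat\delta_n)$ is consistent for $\nu_0$, and the confidence intervals of \cite{GV} remain asymptotically valid under a finite mean.

\end{document}
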